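\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\A}{{\bf A}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Non-Vanishing of Rankin-Selberg Periods On Metaplectic Covering Groups of $GL_r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Gan-Gross-Prasad period of a pair of cuspidal representations of the $n$-fold covers of $GL_{r+1}$ and $GL_r$, where $n\ge 3$ is odd. On the linear groups this period vanishes together with a central $L$ value. On the covers it has, in general, no Euler product. Assume that the two representations have Shimura lifts in the discrete spectrum, and that neither is a Suzuki representation. We prove that the period is then never zero, and that the same holds for its twist by $|\det|^s$ for every complex $s$. The proof expresses periods as the product of a tensor product $L$ function and a Whittaker coefficient of an Eisenstein series. The center for the period corresponds to a point where this $L$ function converges absolutely.
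\end{abstract}
\maketitle

\section{Introduction}\label{intro}
Let $F$ be a number field containing the $n$th roots of unity, and let $\A$ be its ring of adeles. We write $GL_r^{(n)}(\A)$ for the $n$-fold metaplectic cover of $GL_r(\A)$ specified in Section \ref{not}. Let $\pi$ and $\sigma$ be irreducible unitary genuine cuspidal representations of $GL_{r+1}^{(n)}(\A)$ and $GL_r^{(n)}(\A)$, with $r\ge1$. For $\phi\in\pi$ and $\phi'\in\sigma$ consider the period
\begin{equation}\label{per}
P(\phi,\phi',s)=\int\limits_{GL_r(F)\backslash GL_r(\A)}\phi\begin{pmatrix} g&\\ &1\end{pmatrix}\overline{\phi'(g)}\,|g|^{s}\,dg,\qquad |g|=|\det g| .
\end{equation}
It is an entire function of $s$. When $n=1$, the theory of \cite{J-PS-S} shows that it is nonzero for some choice of data precisely when the complete $L$ function $L(\pi\times\bar\sigma,s+1/2)$ is nonzero. At $s=0$ this is the model case of the conjectures of Gan, Gross and Prasad \cite{G-G-P}.

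When $n>1$, integral \eqref{per} still unfolds to a Dirichlet series whose terms are products of Whittaker coefficients of $\phi$ and $\overline{\phi'}$. Since Whittaker models are not unique, this series has in general no Euler product, and its terms are unknown. The existing theory concerns the case where one factor is very special. Bump and Hoffstein \cite{B-H1}, \cite{B-H2} discovered that the convolution with the Theta representation of $GL_n^{(n)}$ is Eulerian. This was developed in \cite{B-F} and proved in general in \cite{G1}. Suzuki \cite{S} proposed to replace the Theta representation by a representation $\epsilon^{(n)}(\tau)$ of $GL_{nm}^{(n)}(\A)$ attached to a cuspidal representation $\tau$ of $GL_m(\A)$. Ginzburg \cite{G2} then computed the unramified integrals for $\epsilon^{(n)}(\tau)$, and showed that they give the tensor product $L$ function. We know of no earlier result, or conjecture, which decides the vanishing of \eqref{per} for a general pair.

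To state our answer, say that a cuspidal representation of $GL_k^{(n)}(\A)$ has a {\sl discrete Shimura lift} if its unramified parameters agree, at almost all places, with those of a representation in the discrete spectrum of $GL_k(\A)$. By \cite{M-W2} this means that $k=md$, and that for some unitary cuspidal representation $\tau$ of $GL_m(\A)$ the parameters at $v$ are
\begin{equation}\label{type}
\alpha_{i}\,q^{j},\qquad 1\le i\le m,\quad j=-\tfrac{d-1}{2},-\tfrac{d-3}2,\ldots,\tfrac{d-1}{2}.
\end{equation}
Here $\alpha_1,\ldots,\alpha_m$ are the parameters of $\tau_v$, and $q$ is the order of the residue field. We then say that the representation has {\sl type} $(\tau,d)$. We will show that $d$ divides $n$. If $d=n$, the unramified components are those of $\epsilon^{(n)}(\tau)$, and we speak of a {\sl Suzuki representation}. Every cuspidal representation is expected to have a discrete Shimura lift. This is clear for $k=1$ and is a theorem of Flicker \cite{F} for $k=2$. In higher rank it is known under local conditions, see \cite{F-K1} and \cite{F-K2}.

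\begin{theorem}\label{th1}
Let $n\ge3$ be odd. Assume that $\pi$ and $\sigma$ have discrete Shimura lifts, and that neither of them is a Suzuki representation. Then for every $s\in{\bf C}$ there are $\phi\in\pi$ and $\phi'\in\sigma$ such that $P(\phi,\phi',s)\ne0$.
\end{theorem}

Thus, in contrast with the linear case, there is no global obstruction to the Gan-Gross-Prasad period. Moreover, the convolutions \eqref{per} have no common zero anywhere in the complex plane. The condition on Suzuki representations is empty if $n$ divides neither $r$ nor $r+1$. It is natural to exclude them: if $\pi$ is one, then \eqref{per} is the Eulerian integral of \cite{G2}, and it represents $L^S(\tau\times\bar\sigma,ns+1/2)$.

Theorem \ref{th1} comes from an identity in which nothing is assumed about $\sigma$. Let $\pi$ have type $(\tau,d)$, and put $\ell=n/d$ and $N=\ell(r+1)$. In Section \ref{res} we attach to $\pi$ residue representations ${\mathcal E}_j$ of $GL_{j(r+1)}^{(n)}(\A)$, with ${\mathcal E}_1=\pi$. Let $E^*(g,f^*,s)$ be the Eisenstein series on $GL_{N-1}^{(n)}(\A)$ associated with the representation
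\begin{equation}\label{indstar}
\Ind\big(\bar\sigma|\cdot|^s\otimes\bar{\mathcal E}_{\ell-1}\big),
\end{equation}
and let $W_{E^*}(g,f^*,s)$ be its Whittaker coefficient. If $\ell=1$ the second factor is omitted. We write $V_k$ for the upper unipotent subgroup of $GL_k$.

\begin{theorem}\label{th2}
Let $n\ge3$ be odd, let $\pi$ have type $(\tau,d)$, and let $\sigma$ be arbitrary. Let $f^*$ be a flat section of \eqref{indstar}, and let $S$ be a sufficiently large finite set of places. For every test function $h$ on $GL_{N-1}^{(n)}(F_S)$, in the sense of Section \ref{res}, there are finitely many vectors $\phi_\beta\in\pi$ and $\phi'_\beta\in\sigma$, independent of $s$, such that
\begin{equation}\label{main}
\sum_\beta P(\phi_\beta,\phi'_\beta,s)=L^S\Big(\tau\times\bar\sigma,\;ns+\frac{n-d+1}{2}\Big)\int\limits_{V_{N-1}(F_S)\backslash GL_{N-1}(F_S)}h(g)W_{E^*}(g,f^*,s)\,dg .
\end{equation}
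If the $L$ function in \eqref{main} does not vanish at $s=s_1$ for all large $S$, then $P(\cdot,\cdot,s_1)$ is not identically zero.
\end{theorem}

When $d=1$, the role of the central value is therefore played by $L^S(\tau\times\bar\sigma,n/2)$. This explains the difference between $n=1$ and $n\ge3$.

The idea that a convolution on a covering group should be a Whittaker coefficient of an Eisenstein series is due to Bump and Hoffstein \cite{B-H2}. They conjectured such identities when one factor is a Theta representation; see also \cite{S} and \cite{Ga}. Identity \eqref{main} is a statement of this kind for two cuspidal representations. To prove it, we take a vector $\varphi$ in ${\mathcal E}_\ell$ and an Eisenstein series $E(g,f,z)$ induced from $\bar\sigma\otimes\bar\pi\otimes\cdots\otimes\bar\pi$. We then compute an iterated residue of
\begin{equation}\label{int}
I(z)=\int\limits_{GL_{N-1}(F)\backslash GL_{N-1}(\A)}\varphi\begin{pmatrix} g&\\ &1\end{pmatrix}E(g,f,z)\,dg
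\end{equation}
in two ways. In Section \ref{first} we unfold $\varphi$ and apply the unramified identity of \cite{G2}. This gives the right hand side of \eqref{main}. In Section \ref{second} we unfold $E$, and find that each pole comes from a constant term of $\varphi$. This gives the left hand side. A single step of this kind appears in \cite{B-F} and in \cite{G2}, Theorem 3. On linear groups, periods of Eisenstein series are treated by truncation in \cite{I-Y}. We avoid truncation by a suitable choice of $\varphi$.

The gain in \eqref{main} is that Whittaker coefficients on $GL_k$ can be shown to be nonzero without any estimate. For this we combine the theory of \cite{B-Z} with weak approximation, much as the latter is used in \cite{C-PS}. This is carried out in Section \ref{nonv}, where we also treat the other Kazhdan-Patterson covers. We do not prove the existence of the Shimura lift, and we do not treat even $n$.

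\section{Notations}\label{not}
\subsection{The groups}
From now on $n\ge3$ is odd. All archimedean places of $F$ are then complex, and the covers split at these places. Write $G_k=GL_k$ and $[G]=G(F)\backslash G(\A)$. We let $G_k^{(n)}(\A)$ be the restriction, to the Siegel Levi subgroup, of the $n$-fold cover of $Sp_{2k}(\A)$; see \cite{K}. For a suitable embedding of the roots of unity in ${\bf C}$, this is the cover of \cite{K-P} whose twisting parameter satisfies $2c+1\equiv0 \pmod n$. It splits over $G_k(F)$ and over unipotent subgroups. The blocks of a Levi subgroup commute in the cover, and permutation matrices permute them. Hence we may induce from ordinary tensor products. Induction is normalized. We use the same letter for a subgroup and its inverse image when no confusion is possible.

Let $A_k$ be the group of positive real scalars, embedded at the archimedean places. We may assume that $\pi$ and $\sigma$ are trivial on $A_{r+1}$ and $A_r$. Vectors are smooth vectors, and flat sections are finite under the maximal compact subgroup. A bar denotes complex conjugation, so $\bar\pi$ is anti-genuine. Fix a nontrivial character $\psi$ of $F\backslash\A$. We write $\varphi^U$ for the constant term of $\varphi$ along $U$, and $W_\varphi$ for its Whittaker coefficient. The latter is formed with $\psi$ for genuine functions and with $\bar\psi$ for anti-genuine ones. For the theory of Eisenstein series we refer to \cite{M-W1}, which includes covering groups.

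\subsection{Unramified representations}
Let $v\nmid n$ be a finite place where $\psi$ is unramified, and let $p$ be a uniformizer. The parameters of the unramified constituent of $\Ind(\chi_1\otimes\cdots\otimes\chi_k)$ are the numbers $\chi_i^n(p)$, as in \cite{G2}. Twisting by $|g|^z$ multiplies them by $q^{-nz}$, and conjugating the representation conjugates them. Local tensor product $L$ functions are formed from the parameters in the usual way.

Let $\Theta_j(\alpha)$ be the Theta representation of $G_j^{(n)}(F_v)$. Its parameters are $\alpha q^{(j-1)/2},\ldots,$ $\alpha q^{-(j-1)/2}$. We use the following facts.
\begin{itemize}
\item[(a)] The Jacquet modules of $\Theta_j(\alpha)$ are tensor products of Theta representations. The representation $\Theta_j(\alpha)$ is generic if and only if $j\le n$, and its Whittaker functional is unique if $j=n$. See \cite{K-P}, Sections I.2 and I.3.
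\item[(b)] The space of Whittaker functionals of an induced representation is the tensor product of those of the inducing representations. See \cite{Ba}.
\item[(c)] A product of two irreducible unramified representations is irreducible if no parameter of the first is $q^{\pm1}$ times a parameter of the second. A product $\Theta_j(\alpha_1)\times\cdots\times\Theta_j(\alpha_m)$ is irreducible if no ratio $\alpha_i/\alpha_l$ is a nonzero integral power of $q$. These are cases of the Zelevinsky classification for covers \cite{K-L-Z}.
\end{itemize}
If $\tau$ is unitary cuspidal, the parameters of $\tau_v$ satisfy $q^{-1/2}<|\alpha_i|<q^{1/2}$, by \cite{J-S}. Hence
\begin{equation}\label{theta}
\Theta_j(\tau_v)=\Theta_j(\alpha_1)\times\cdots\times\Theta_j(\alpha_m)
\end{equation}
is irreducible. It is generic for $j\le n$, and has a unique Whittaker functional for $j=n$.

\begin{proposition}[\cite{G2}, Theorem 1]\label{unram}
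Let $W$ be an unramified Whittaker function of $\Theta_n(\tau_v)$. Let $W'$ be any unramified Whittaker function of an anti-genuine unramified principal series $\rho$ of $G_{nm-1}^{(n)}(F_v)$. For $\re(u)$ large,
\begin{equation*}
\int\limits_{V_{nm-1}\backslash G_{nm-1}}W\begin{pmatrix} g&\\ &1\end{pmatrix}W'(g)|g|^udg=W(e)W'(e)\,L(\tau_v\times\rho,nu+1/2).
\end{equation*}
\end{proposition}

This is the complex conjugate of the identity in \cite{G2}, with $s=u+1/2$. There the parameters are in general position and $W(e)=W'(e)=1$. The form above follows by linearity and continuity. Indeed, $W$ and $W'$ are linear combinations of Jacquet integrals, and both sides are power series in $q^{-u}$ whose coefficients are holomorphic in the parameters. The twisting parameter $c$ plays no role here. Changing it multiplies $W$ by a unimodular function of the determinant, and $W'$ by the conjugate function.

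\subsection{Expansions along the mirabolic subgroup}\label{mir}
Let $Q_i$ be the standard parabolic subgroup of $G_k$ of type $(i,k-i)$, and let $U_i$ be its unipotent radical. Let $M_k=G_{k-1}U_{k-1}$ be the mirabolic subgroup. Every smooth function $\varphi$ on $G_k(F)\backslash G_k^{(n)}(\A)$ has the usual Fourier expansion on $M_k(\A)$. Its term of order $b$, for $1\le b\le k$, is a sum of rational translates of the Whittaker coefficient, on the lower block $G_b$, of $\varphi^{U_{k-b}}$.

We call $\varphi$ {\sl mirabolic cuspidal} if
\begin{equation}\label{mircusp}
\varphi^{U_i}(xg)=0\qquad\text{for all } 1\le i<k,\quad x\in Q_i(\A),\quad g\in G_{k-1}(\A).
\end{equation}
Only the term of order $k$ then survives, and so
\begin{equation}\label{four}
\varphi(g)=\sum_{\gamma\in V_{k-1}(F)\backslash G_{k-1}(F)}W_\varphi(\gamma g),\qquad g\in G_{k-1}(\A).
\end{equation}

Let $v$ be a finite place, and let $X$ be a smooth representation of $M_k^{(n)}(F_v)$. The theory of derivatives $X^{(b)}$ of \cite{B-Z} applies to $X$; see \cite{K-P}, Section I.5. It gives a canonical filtration of $X$ whose successive quotients each have a single derivative. The highest derivative occurs in the bottom term. We write $X^0$ for the term belonging to $b=k$. Thus $X^{(k)}$ is the twisted Jacquet module, and
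\begin{equation}\label{bz}
X^0\simeq \operatorname{ind}_{V_k}^{M_k}(\psi)\otimes X^{(k)} .
\end{equation}
The functor $X\mapsto X^0$ is exact, and the Jacquet modules of $X^0$ along all the groups $U_i$ are zero.

\begin{lemma}\label{soft}
Let $X$ be the space of smooth genuine, or anti-genuine, functions on $G_k(F)\backslash G_k^{(n)}(\A)$, viewed as a representation at the place $v$. Every $\varphi\in X^0$ is mirabolic cuspidal. If $\varphi\in X^0$ is not zero, then $W_\varphi$ is not zero.
\end{lemma}
\begin{proof}
The space $X^0$ is stable under $G_{k-1}(F_v)$ and under $G_k^{(n)}(\A^v)$, where $\A^v$ is the ring of adeles away from $v$. For $x\in Q_i(\A)$, the functional $\varphi\mapsto\varphi^{U_i}(x)$ is invariant under $U_i(F_v)$. Hence it is zero on $X^0$. This proves \eqref{mircusp}.

Suppose that $W_\varphi=0$. Applying \eqref{four} to the translates of $\varphi$, we see that $\varphi$ vanishes on $G_k(F)G_k^{(n)}(\A^v)$. This set is dense by weak approximation, so $\varphi=0$.
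\end{proof}

\section{The Residue Representations}\label{res}
In this Section $\pi$ is a unitary cuspidal representation of $G_R^{(n)}(\A)$ of type $(\tau,d)$, with $R=md$. We do not yet assume that $d$ divides $n$. The construction below follows \cite{J} and \cite{S}, Section 8. We give the proof because the intertwining operators at the ramified places need attention.

Let $E(z_1,\ldots,z_j)$ denote the Eisenstein series on $G_{jR}^{(n)}(\A)$ associated with $\pi|\cdot|^{z_1}\otimes\cdots\otimes\pi|\cdot|^{z_j}$.

\begin{proposition}\label{speh}
The function $\prod_{i<j}(z_i-z_{i+1}-d/n)\,E(z_1,\ldots,z_j)$ is holomorphic at the point $z_i=d(j+1-2i)/2n$. Its values there span a nonzero space ${\mathcal E}_j$ of forms which are square integrable modulo the center. Their only cuspidal component is along the parabolic subgroup of type $(R,\ldots,R)$, and it lies in the representation induced from
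\begin{equation}\label{expo}
\pi|\cdot|^{d(1-j)/2n}\otimes\pi|\cdot|^{d(3-j)/2n}\otimes\cdots\otimes\pi|\cdot|^{d(j-1)/2n}.
\end{equation}
Each irreducible summand of ${\mathcal E}_j$ has the local component $\Theta_{jd}(\tau_v)$ at almost all $v$.
\end{proposition}
\begin{proof}
Put
\begin{equation*}
\Lambda(x)=L^S(\pi\times\bar\pi,x)=\prod_{a,b}L^S(\tau\times\bar\tau,x+a+b),
\end{equation*}
where $a$ and $b$ run over the exponents in \eqref{type}. By \cite{J-S}, this function has a simple pole at $x=d$, and is finite and nonzero for $x>d$. Let $M(z)$ be the intertwining operator for $j=2$, with $z=z_1-z_2$. On sections which are unramified outside $S$, it is the product of the local operators in $S$ and of $\Lambda(nz)/\Lambda(nz+1)$. For $z>0$ its poles are simple, and they give square integrable residues of the Eisenstein series (\cite{M-W1}, IV.3.11).

We claim that $M(z)$ has no real pole with $nz\ge2d$. Suppose that $z'$ is one. Then, for almost all $v$, the unramified constituent of $\pi_v|\cdot|^{z/2}\times\pi_v|\cdot|^{-z/2}$ is unitary at $z=z'$. For $z\ge z'$, the ratio of a parameter of the second factor to one of the first has absolute value greater than $q^{2d-(d-1)-1}\ge q$. By (c), this representation is irreducible for all $z\ge z'$. The local intertwining operator provides it with a nondegenerate invariant Hermitian form, depending continuously on $z$. Hence it is unitary for all $z\ge z'$. This is impossible, since its spherical function is unbounded for $z$ large.

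The singularities of $E$ are those of the operators $M(w,z)$ in its constant term. Each of these is a product of operators $M(z_i-z_l)$, one for each pair $i<l$ inverted by $w$. At our point $z_i-z_l=(l-i)d/n$. By the claim, only the pairs with $l=i+1$ can contribute a pole, and that pole is simple. This proves the holomorphy. It also shows that only the longest element $w$ survives in the constant term of the value. That gives \eqref{expo}, and Langlands' criterion gives square integrability.

For the longest element, the unramified factor is
$$\prod_{i<l}\frac{\Lambda(nz_i-nz_l)}{\Lambda(nz_i-nz_l+1)}.$$
It has all the $j-1$ simple poles, and a nonzero leading coefficient. The local operators in $S$ are therefore holomorphic at the point. They are not zero, as one sees on sections supported in the open cell. Thus ${\mathcal E}_j\ne0$. The last statement follows by comparing parameters, since \eqref{theta} is irreducible.
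\end{proof}

\begin{lemma}\label{div}
The number $d$ divides $n$.
\end{lemma}
\begin{proof}
Choose $j$ with $jd>n$. Let $X$ be an irreducible summand of ${\mathcal E}_j$, and let $v$ be a place where $X_v=\Theta_{jd}(\tau_v)$. By the geometric lemma of \cite{B-Z} and (a), the Jacquet modules of $X_v$ along maximal parabolic subgroups are glued from representations of the form
$$(\Theta_{jd-b_1}\times\cdots\times\Theta_{jd-b_m})\otimes(\Theta_{b_1}\times\cdots\times\Theta_{b_m}).$$
The second factor is generic exactly when all $b_i\le n$. So the highest derivative of $X_v$ has order $nm$, and $nm<jR$.

Let $\varphi\ne0$ lie in the bottom term of the filtration of $X$ at $v$. The term of order $b$ in the Fourier expansion factors through the derivative of order $b$. Hence the expansions of $\varphi$ and of its translates by $G_{jR}^{(n)}(\A^v)$ contain only the term of order $nm$. As in Lemma \ref{soft}, this term cannot vanish for all of them. Therefore $X$ has a nonzero constant term along $U_{jR-nm}$. By Proposition \ref{speh}, $R=md$ divides $nm$.
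\end{proof}

From now on $R=r+1$, $\ell=n/d$ and $N=\ell R=nm$. Fix an irreducible summand $\Xi$ of ${\mathcal E}_\ell$. Its exponents in \eqref{expo} are
\begin{equation}\label{ei}
e_i=\frac{d(2i-\ell-1)}{2n},\qquad 1\le i\le \ell .
\end{equation}
Almost all its local components are $\Theta_n(\tau_v)$, and these are generic. By \eqref{bz} and Lemma \ref{soft}, the global Whittaker functional of $\Xi$ is not zero.

A {\sl test function} is a smooth genuine function $h$ on $G_{N-1}^{(n)}(F_S)$ which transforms by $\psi$ under $V_{N-1}(F_S)$ and has compact support modulo this group. We also require it to be the product of an archimedean and a nonarchimedean factor.

\begin{lemma}\label{test}
Let $S$ be sufficiently large. For every test function $h$ there is a mirabolic cuspidal $\varphi\in\Xi$, unramified outside $S$, such that $W_\varphi=h$ on $G_{N-1}^{(n)}(F_S)$.
\end{lemma}
\begin{proof}
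Choose $S$, containing a finite place, so that the Whittaker functional is nonzero on the vectors which are unramified outside $S$. The cover splits at the archimedean places, so the Whittaker functional is unique there. Hence on these vectors the functional is a product $\lambda_\infty\otimes\lambda$, where $\lambda$ is a nonzero functional on the tensor product of the spaces $\Xi_v^{(N)}$ over the finite $v\in S$.

By \eqref{bz}, the nonarchimedean factor of $h$ is realized by a vector in $\bigotimes\Xi_v^0$. The Kirillov model of an irreducible generic representation of $GL_N({\bf C})$ contains all smooth functions which are compactly supported modulo $V_{N-1}$, by \cite{Ke}. So the archimedean factor is realized as well. The resulting $\varphi$ is mirabolic cuspidal by Lemma \ref{soft}.
\end{proof}

\section{First Computation of integral $I$}\label{first}
For $1\le j\le\ell$ and $z=(z_0,\ldots,z_{j-1})$, let $E(g,f,z)$ be the Eisenstein series on $G_{jR-1}^{(n)}(\A)$ associated with a flat section $f$ of
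\begin{equation}\label{indz}
\Ind\big(\bar\sigma|\cdot|^{z_0}\otimes\bar\pi|\cdot|^{z_1}\otimes\cdots\otimes\bar\pi|\cdot|^{z_{j-1}}\big).
\end{equation}
We will work in the domains
$${\mathcal D}_j(C)=\{z\ :\ \re(z_i-z_{i+1})>C\ \text{ for }0\le i\le j-2,\quad \re(z_{j-1})>C\}.$$
In this Section $j=\ell$. We take $f$ unramified outside $S$, and $\varphi$ as in Lemma \ref{test}. By Lemma \ref{conv} below, integral \eqref{int} converges absolutely in ${\mathcal D}_\ell(C)$ for $C$ large.

Insert the expansion \eqref{four} in \eqref{int}. After adding a large number to all the $z_i$, the usual gauge estimate for $W_\varphi$ allows us to unfold. We obtain
$$I(z)=\int\limits_{V_{N-1}(\A)\backslash G_{N-1}(\A)}W_\varphi(g)W_E(g,f,z)\,dg .$$
The function $W_E$ is not factorizable. However, fix $v\notin S$ and the components of $g$ away from $v$. As functions of $g_v$, the two factors are then unramified Whittaker functions of $\Theta_n(\tau_v)$ and of the local component of \eqref{indz}. The second extends to a principal series, because the twisted Jacquet functor is exact. So we may apply Proposition \ref{unram} at one place after another, as in \cite{PS-R}. The result is
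\begin{equation}\label{euler}
I(z)=L^S\big(\tau\times\bar\sigma,nz_0+\tfrac12\big)\prod_{i=1}^{\ell-1}L^S\big(\tau\times\bar\pi,nz_i+\tfrac12\big)\int h(g)W_E(g,f,z)\,dg .
\end{equation}
The last integral is over $V_{N-1}(F_S)\backslash G_{N-1}(F_S)$, where $h$ has compact support. Hence for $\re(z_0)$ large, $I(z)$ is meromorphic in the remaining variables.

Put
\begin{equation}\label{points}
z_i^0=\frac12-e_{i+1}=\frac{n-d}{2n}+\frac{d(\ell-2i)}{2n},\qquad 1\le i\le\ell-1 .
\end{equation}
Let $I^*(z_0)$ be the iterated residue of $I(z)$, taken first at $z_{\ell-1}=z_{\ell-1}^0$, then at $z_{\ell-2}=z_{\ell-2}^0$, and so on down to $z_1=z_1^0$. If $\ell=1$, then $I^*=I$.

We have $L^S(\tau\times\bar\pi,x)=\prod_aL^S(\tau\times\bar\tau,x+a)$, where $a$ runs over the exponents in \eqref{type}. At $x=nz_i^0+1/2$, the smallest of the arguments $x+a$ is $d(\ell-i-1)+1$. Thus the factor of \eqref{euler} with $i=\ell-1$ has a simple pole at $z^0_{\ell-1}$. The factors with $1\le i<\ell-1$ are finite and nonzero at $z_i^0$.

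Apart from the common shift by $(n-d)/2n$, the point \eqref{points} is the one which defines $\bar{\mathcal E}_{\ell-1}$ in Proposition \ref{speh}. Write
\begin{equation}\label{shift}
z_0=s+\frac{n-d}{2n}=s-e_1 .
\end{equation}
By induction in stages, for $\re(s)$ large the function $\prod_{i=1}^{\ell-2}(z_i-z_{i+1}-d/n)E(g,f,z)$ is holomorphic at \eqref{points}. Its value there is $|g|^{(n-d)/2n}E^*(g,f^*,s)$. Here $f^*$ is a flat section of \eqref{indstar}, and every flat section arises in this way. We have proved

\begin{proposition}\label{comp1}
There is a constant $c_S\ne0$ such that, for $\re(s)$ large,
$$I^*(s-e_1)=c_S\,L^S\Big(\tau\times\bar\sigma,ns+\frac{n-d+1}2\Big)\int h(g)\,|g|^{\frac{n-d}{2n}}\,W_{E^*}(g,f^*,s)\,dg .$$
\end{proposition}

\section{Second Computation of integral $I$}\label{second}
\subsection{Estimates}
For $g\in G_k(\A)$ let $H(g)=\sup\|g^{-1}\xi\|^{-1}$, where $\xi$ runs over the nonzero column vectors in $F^k$ and $\|\cdot\|$ is the standard height. The function $H$ is left invariant under $G_k(F)$. On a Siegel set it is comparable with the absolute value of the first diagonal entry. In particular $H(g)\gg|g|^{1/k}$. If $g$ is block upper triangular with upper left block $g_1$, then $H(g)\ge H(g_1)$.

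We say that a function $\Phi$ on $G_k(F)\backslash G_k^{(n)}(\A)$ is {\sl small of order $D$} if
$$|\Phi(g)|\ll_A|g|^{-D}(1+H(g))^{-A}\qquad\text{for all }A>0 .$$
Below, the letter $D$ denotes constants which do not depend on $A$.

\begin{lemma}\label{conv}
{\rm (i)} Let $\varphi$ be a mirabolic cuspidal function of uniform moderate growth on $G_{k+1}(F)\backslash G_{k+1}^{(n)}(\A)$. Its restriction to $G_k^{(n)}(\A)$ is small. For a fixed level and a fixed exponent of growth, the order is fixed, and the implied constants depend linearly on the growth constants of $\varphi$.

{\rm (ii)} Let $\Phi$ be small of order $D$ on $G_{jR-1}^{(n)}(\A)$. Then $\int_{[G_{jR-1}]}\Phi(g)E(g,f,z)dg$ converges absolutely in ${\mathcal D}_j(C)$, with $C$ depending only on $D$. The same is true after $E$ is unfolded.
\end{lemma}
\begin{proof}
(i) Let $g$ lie in a Siegel set of $G_k(\A)$, with diagonal entries $t_1\gg\cdots\gg t_k>0$. Put $t_{k+1}=1$. We have
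\begin{equation}\label{norm}
\|g\|\ll(1+t_1)^D(1+|g|^{-1})^D .
\end{equation}
This suffices if $t_1\le1$. If $t_1>1$, there is $i\le k$ with $t_i/\max(t_{i+1},1)\ge t_1^{1/(k+1)}$. Every root of $U_i$ is then $\gg t_1^{1/(k+1)}$ on $\diag(t_1,\ldots,t_{k+1})$. Since $\varphi^{U_i}(g)=0$, integration by parts along the abelian group $U_i$ gives $|\varphi(g)|\ll_A\|g\|^Dt_1^{-A}$. See \cite{M-W1}, I.2.10. Now use \eqref{norm}.

(ii) Unfold $E$ and apply the Iwasawa decomposition. Let $m_0,\ldots,m_{j-1}$ be the diagonal blocks of $g$, and put $y_i=|m_0|\cdots|m_i|$. Then $H(g)\gg y_i^{1/jR}$ for each $i$ with $y_i\ge1$. Cusp forms are bounded. Hence, setting $z_j=0$, the unfolded integral is bounded by a constant times
$$\prod_{i=0}^{j-1}\int_0^\infty y_i^{\re(z_i-z_{i+1})-c_i}(1+y_i)^{-A}\,d^*y_i .$$
The constants $c_i$ depend only on $D$, and the statement follows.
\end{proof}

\subsection{The residues}
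We define inductively spaces ${\mathcal A}_j$, for $1\le j\le \ell$. They consist of smooth genuine functions of uniform moderate growth on $G_{jR}(F)\backslash G_{jR}^{(n)}(\A)$. Let ${\mathcal A}_1$ be the space of $\pi|\cdot|^{e_1}$. For $j>1$ let $Q=Q_{(j-1)R}$, with unipotent radical $U_Q$. We say that $\varphi\in{\mathcal A}_j$ if for every $x\in G_{jR}^{(n)}(\A)$ the function
$$(g_1,g_2)\mapsto\delta_Q^{-1/2}(g_1,g_2)\,\varphi^{U_Q}(\diag(g_1,g_2)x)$$
lies in ${\mathcal A}_{j-1}$ as a function of $g_1$, and transforms under $A_R$, in the variable $g_2$, by the character $|\cdot|^{e_j}$. An automorphic form is determined by its cuspidal components. Hence Proposition \ref{speh} gives $\Xi\subset{\mathcal A}_\ell$.

For a mirabolic cuspidal $\varphi\in{\mathcal A}_j$ put
$$I_j(\varphi,f,z)=\int\limits_{[G_{jR-1}]}\varphi\begin{pmatrix} g&\\ &1\end{pmatrix}E(g,f,z)\,dg .$$
Thus $I=I_\ell$.

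\begin{proposition}\label{step}
Let $2\le j\le\ell$, and write $z=(z',z_{j-1})$. For $C$ large and $z'\in{\mathcal D}_{j-1}(3C)$, the function $I_j(\varphi,f,z)$ continues meromorphically to $\re(z_{j-1})<2C$. It has at most a simple pole at $z_{j-1}=1/2-e_j$, and
$$\Res_{z_{j-1}=1/2-e_j}I_j(\varphi,f,z)=\sum_\beta I_{j-1}(\varphi_\beta,f_\beta,z') .$$
The sum is finite. The $\varphi_\beta\in{\mathcal A}_{j-1}$ are mirabolic cuspidal, and neither they nor the flat sections $f_\beta$ depend on $z'$.
\end{proposition}
\begin{proof}
Put $k=jR$ and $b=k-R-1$. Let $U$ be the unipotent radical of the standard parabolic subgroup of $G_{k-1}$ of type $(b,R)$. Unfold $E$ with respect to this parabolic subgroup and apply the Iwasawa decomposition. The section $f$ is finite under the maximal compact subgroup $K$ of $G_{k-1}^{(n)}(\A)$. Integration over $K$ replaces $\varphi$ by finitely many averages of its translates. These lie in ${\mathcal A}_j$ and are mirabolic cuspidal. So $I_j$ is a finite sum of integrals of the form
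\begin{equation}\label{J}
J=\int\limits_{[G_b]}\int\limits_{[G_R]}\varphi^U(\diag(g_1,g_2,1))\,E(g_1,f',z')\,\overline{\phi(g_2)}\,|g_1|^{-R/2}|g_2|^{z_{j-1}+b/2}\,dg_2\,dg_1 .
\end{equation}
Here $\phi\in\pi$, and $f'$ is a flat section of \eqref{indz} with $j-1$ in place of $j$. By Lemma \ref{conv}, $J$ converges absolutely for $C<\re(z_{j-1})<2C$. The part where $|g_2|\ge1$ is therefore holomorphic for $\re(z_{j-1})<2C$.

It remains to treat the part where $|g_2|\le1$. Let $Y$ be the abelian unipotent subgroup of $G_k$ whose off-diagonal entries lie in the last row, in the columns $b+1,\ldots,b+R$. It commutes with $U$ and with $g_1$. The group $UY$ is the unipotent radical of a parabolic subgroup with Levi part $G_{b+1}\times G_R$, where the first factor acts on the coordinates $1,\ldots,b$ and $k$. Let $w$ be the permutation matrix such that $w\diag(g_1,g_2,1)w^{-1}=\diag(g_1,1,g_2)$. Then $w$ conjugates this parabolic subgroup to $Q=Q_{b+1}$, and
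\begin{equation}\label{ct}
\varphi^{UY}(\diag(g_1,g_2,1))=\varphi^{U_Q}(\diag(g_1,1,g_2)w).
\end{equation}

We claim that for each $g_2$, the function $x\mapsto\varphi^{U_Q}(\diag(x,g_2)w)$ on $G_{b+1}^{(n)}(\A)$ is mirabolic cuspidal. Let $i\le b$. The parabolic subgroup of type $(i,b+1-i)$ of the first factor $G_{b+1}$ stabilizes the span of the first $i$ basis vectors, and so does $UY$. Hence both lie in the subgroup $Q_i$ of $G_k$. Also, $UY$ and the unipotent radical of that parabolic subgroup generate a group which contains $U_i$. Thus the constant terms in question are integrals of values $\varphi^{U_i}(x'g)$, with $x'\in Q_i(\A)$ and $g\in G_{k-1}(\A)$. They vanish by \eqref{mircusp}, and the claim follows.

Let $g_1$ and $g_2$ lie in Siegel sets, with $|g_2|\le1$. Write $g_2=ag_2^1$, where $a\in A_R$ and $|g_2^1|=1$. Let $\Delta$ be the value of $\varphi^U-\varphi^{UY}$ at $\diag(g_1,g_2,1)$. Moving an element of $Y$ to the right across this matrix multiplies its row vector by $g_2$. Hence integration by parts along $Y$ gives
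$$|\Delta|\ll_A\|g_1\|^D\,|g_2|^{A}\,\|g_2^1\|^{A'}$$
for all $A$, with $A'$ depending on $A$. On the other hand, apply Lemma \ref{conv}(i) to $\varphi$ and to the function in the claim. Since $H(u\diag(g_1,g_2))\ge H(g_1)$ for $u\in U(\A)$, we obtain
$$|\Delta|\ll_A\|g_2\|^D\,|g_1|^{-D}(1+H(g_1))^{-A}.$$
Take the geometric mean of the two bounds and use \eqref{norm}. This gives
$$|\Delta|\ll_A|g_1|^{-D}(1+H(g_1))^{-A}\,|g_2|^A\,\|g_2^1\|^{A'} .$$
Now $\phi$ is rapidly decreasing in $g_2^1$. By Lemma \ref{conv}(ii), the contribution of $\Delta$ to \eqref{J} over $|g_2|\le1$ is entire in $z_{j-1}$.

We are left with the contribution of \eqref{ct}. We have $\delta_Q(\diag(g_1,1,g_2))=|g_1|^R|g_2|^{-b-1}$. Hence the integrand depends on $a$ through the factor
$$|a|^{z_{j-1}+\frac b2-\frac{b+1}2+e_j}=|a|^{z_{j-1}+e_j-\frac12}.$$
Integration over $|a|\le1$ gives a positive multiple of
$$\frac1{z_{j-1}+e_j-1/2}\int\limits_{[G_b]}\varphi'\begin{pmatrix} g_1&\\ &1\end{pmatrix}E(g_1,f',z')\,dg_1 ,$$
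where
$$\varphi'(x)=|x|^{-R/2}\int\limits_{G_R(F)\backslash G_R(\A)^1}\varphi^{U_Q}(\diag(x,g_2)w)\,\overline{\phi(g_2)}\,dg_2 .$$
The function $\varphi'$ lies in ${\mathcal A}_{j-1}$ by the definition of ${\mathcal A}_j$. It is mirabolic cuspidal by the claim. This proves the Proposition.
\end{proof}

Apply Proposition \ref{step} for $j=\ell,\ell-1,\ldots,2$. The points $1/2-e_j$ are those of \eqref{points}. At each step we obtain an identity between meromorphic functions on a domain ${\mathcal D}_{j-1}(C)$, from which the next step starts. At the end we reach a finite sum of integrals $I_1(\varphi',f',z_0)$. In these, $\varphi'=\phi|\cdot|^{e_1}$ with $\phi\in\pi$, and $E(g,f',z_0)=\overline{\phi'(g)}|g|^{z_0}$ with $\phi'\in\sigma$. Such an integral is $P(\phi,\phi',z_0+e_1)$. We have proved

\begin{proposition}\label{comp2}
There are finitely many $\phi_\beta\in\pi$ and $\phi'_\beta\in\sigma$ such that, for $\re(s)$ large,
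$$I^*(s-e_1)=\sum_\beta P(\phi_\beta,\phi'_\beta,s).$$
\end{proposition}

Compare Propositions \ref{comp1} and \ref{comp2}, and absorb $c_S|g|^{(n-d)/2n}$ in the test function. This gives identity \eqref{main} for $\re(s)$ large.

\section{The Non-Vanishing of the Period}\label{nonv}
\subsection{Genericity of the Eisenstein series}
By a holomorphic section of \eqref{indstar} we mean a finite linear combination of flat sections with entire coefficients.

\begin{proposition}\label{gen}
For every $s_1\in{\bf C}$ there are a holomorphic section $f^*$ and an element $g$ such that the meromorphic function $W_{E^*}(g,f^*,s)$ has order at most $0$ at $s_1$.
\end{proposition}
\begin{proof}
Choose a place $v$ at which some summand of ${\mathcal E}_{\ell-1}$ has the component $\Theta_{n-d}(\tau_v)$. If $\ell=1$, take any finite place. The representation $\Theta_{n-d}(\tau_v)$ is generic. So is $\sigma_v$, since $\sigma$ is cuspidal. Let $X(s_1)$ be the representation \eqref{indstar} at $s=s_1$, viewed as a representation at $v$. By (b) and \eqref{bz}, $X(s_1)^0\ne0$.

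The space ${\mathcal S}$ of holomorphic sections is a smooth representation of $G_{N-1}^{(n)}(F_v)$, and evaluation maps it onto $X(s_1)$. By exactness, there is $f^*\in{\mathcal S}^0$ whose value at $s_1$ is not zero.

Consider the constant term of $E^*(\cdot,f^*,s)$ along the parabolic subgroup of type $(r,R,\ldots,R)$. Since $r\ne R$, the Weyl elements which contribute to it fix the first block. Hence this constant term is the constant term of the section $f^*$ itself. It is holomorphic in $s$. It is nonzero at $s_1$, because a form in $\bar{\mathcal E}_{\ell-1}$ is determined by its cuspidal component. Therefore $E^*(\cdot,f^*,s)$ has order $\nu\le0$ at $s_1$.

The map which sends a section to the Laurent coefficient of order $\nu$ of its Eisenstein series commutes with the action at $v$. So the leading coefficient of $E^*(\cdot,f^*,s)$ is a nonzero element of the space $X^0$ of Lemma \ref{soft}. By that Lemma, its Whittaker coefficient is not zero.
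\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $s_1\in{\bf C}$, and let $f^*$ and $g$ be as in Proposition \ref{gen}. Take $S$ so large that $f^*$ is unramified outside $S$, and that the components of $g$ outside $S$ are integral. Then $W_{E^*}(\cdot,f^*,s)$, restricted to $G_{N-1}^{(n)}(F_S)$, has order at most $0$ at $s_1$. We can therefore choose $h$ so that the integral in \eqref{main} has order at most $0$ at $s_1$.

By linearity, \eqref{main} holds for this section, provided we allow entire coefficients on the left. The integral is meromorphic and not identically zero. So the $L$ function is meromorphic, and \eqref{main} holds for all $s$ and all data. If the $L$ function does not vanish at $s_1$, then the right hand side does not vanish there. Hence one of the periods on the left is nonzero at $s_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Let $\pi$ have type $(\tau,d)$ and let $\sigma$ have type $(\tau',d')$. By Lemma \ref{div} and the hypothesis, $d$ and $d'$ are proper divisors of the odd number $n$. Hence $d+d'<n$. The $L$ function in \eqref{main} equals
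$$\prod_{i=0}^{d'-1}L^S\Big(\tau\times\bar\tau',\;ns+\frac{n-d-d'}2+1+i\Big).$$
If $\re(s)\ge0$, all the arguments have real part greater than $1$. By \cite{J-S} the Euler products converge absolutely there, and are nonzero. Thus Theorem \ref{th2} gives the result for $\re(s)\ge0$.

The automorphism $g\mapsto{}^tg^{-1}$ of $G_k$ is induced by conjugation with a Weyl element of $Sp_{2k}(F)$. Hence it lifts to $G_k^{(n)}(\A)$. The lift preserves $G_k(F)$, is compatible with the inclusion of $G_r$ in $G_{r+1}$, and inverts unramified parameters. It takes $\pi$ and $\sigma$ to cuspidal representations of types $(\bar\tau,d)$ and $(\bar\tau',d')$, and it changes $s$ to $-s$ in \eqref{per}. This gives the result for $\re(s)\le0$.
\end{proof}

\subsection{The other Kazhdan-Patterson covers}
The covers of \cite{K-P} differ from one another by a power of the cocycle $(\det g,\det g')$, where $(\ ,\ )$ is the $n$th order Hilbert symbol. The definitions of Section \ref{intro} make sense for all of them.

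\begin{corollary}\label{cor1}
Let $n\ge3$ be odd, and fix any twisting parameter $c$. Let $\pi$ and $\sigma$ be cuspidal representations of the corresponding covers of $GL_{r+1}$ and $GL_r$. Assume that they have discrete Shimura lifts and are not Suzuki representations. Then for every $s$ there is a Hecke character $\chi$, with $\chi^n=1$, such that the period \eqref{per} for the pair $(\pi,\sigma\otimes\chi)$ is not identically zero at $s$.
\end{corollary}
\begin{proof}
Let ${\mathcal V}$ be the space of smooth genuine functions on the cover of $\A^*$ defined by a power of $(\ ,\ )$, which are left invariant under $F^*\A^{*n}$. This space is nonzero, since the cocycle is trivial on that closed subgroup. Choose the power so that the functions $\phi(g)\vartheta(\det g)$, with $\phi\in\pi$ and $\vartheta\in{\mathcal V}$, are genuine on the cover of Section \ref{not}. Their span contains an irreducible cuspidal representation with the same parameters as $\pi$. The same holds for $\sigma$.

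By Theorem \ref{th1}, we have $P(\phi\vartheta,\phi'\vartheta',s)\ne0$ for some data. The product $\vartheta\overline{\vartheta'}$ is a smooth function on the compact group $F^*\A^{*n}\backslash\A^*$. It is therefore a finite linear combination of characters $\chi$ with $\chi^n=1$. One of these has the required property.
\end{proof}

For $r=1$ the hypotheses always hold, by \cite{F} and Lemma \ref{div}. If $c=0$, the cover splits over the torus $\diag(t,1)$ and $\sigma$ is a Hecke character. We obtain the following unconditional statement about the Dirichlet series formed from the Fourier coefficients of a metaplectic cusp form.

\begin{corollary}\label{cor2}
Let $n\ge3$ be odd. Let $\pi$ be any genuine cuspidal representation of the $n$-fold cover of $GL_2(\A)$ with $c=0$, and let $\omega$ be any quasi-character of $F^*\backslash\A^*$. Then there are $\phi\in\pi$ and a Hecke character $\chi$, with $\chi^n=1$, such that
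$$\int\limits_{F^*\backslash\A^*}\phi\begin{pmatrix} t&\\ &1\end{pmatrix}\omega(t)\chi(t)\,d^*t\ne0 .$$
\end{corollary}

\end{document}
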